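\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
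\newcommand{\cu}{\mathcal{U}}
\DeclareMathOperator{\CIM}{CIM}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\best}{best}
\DeclareMathOperator{\loss}{loss}

\begin{document}

\title[Characteristic Imset Polytopes Below the $2^p$ Barrier]{Optimization over Characteristic Imset Polytopes\\ Below the $2^p$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Score-based causal discovery asks for the directed acyclic graph on $p$ variables that best explains the data.
It can be posed as a linear program over a characteristic imset (CIM) polytope.
Hyperplane representations of these polytopes are available only in special cases, and for two decades the worst-case time for solving the program exactly has stood at $2^p$, even when each variable has at most two parents.
We lower the base of this bound.
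A deterministic algorithm maximizes any real linear functional over the CIM polytope of graphs of in-degree at most two in time $O((2-\varepsilon)^p)$, for an absolute constant $\varepsilon>0$.
For every fixed in-degree bound, we obtain a base below $2$ whenever some optimal graph has bounded out-degree.
Both results allow for interventional data.
The algorithms replace the CIM polytope with flow polytopes that are built from the objective function.
We also show that a subexponential algorithm for either problem would solve binary constraint satisfaction problems with $m$ constraints and domain size $m^{1/4}$ in time $m^{o(m)}$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the cost of solving, exactly, the linear programs that arise in causal discovery.
A directed acyclic graph (DAG) $\cg$ on the node set $[p]:=\{1,\ldots,p\}$ specifies a statistical model for $p$ random variables, in which each variable is generated from its parents $\pa_\cg(v)$.
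To infer $\cg$ from data, one assigns every DAG a score, such as the Bayesian information criterion (BIC), and looks for a maximizer.
The scores in common use are sums of one term per node.
It is also customary to bound the number of parents, so that the input has polynomial size.
Writing $\cd_{p,k}$ for the set of DAGs on $[p]$ with in-degree at most $k$, we arrive at the following problem.

\begin{problem}[Exact Causal Discovery]\label{prob:main}
Given a real number $s_v(P)$ for each $v\in[p]$ and each $P\subseteq[p]\setminus\{v\}$ with $|P|\le k$, find $\cg\in\cd_{p,k}$ maximizing
\[
s(\cg):=\sum_{v\in[p]}s_v(\pa_\cg(v)).
\]
\end{problem}

For $k=1$ this is the optimum branching problem, which has a polynomial-time solution \cite{edmonds}.
It is NP-hard from $k=2$ on \cite{chickering96}.
Methods such as the PC algorithm \cite{spirtes} and Greedy Equivalence Search \cite{chickering02} recover the data-generating model in the large-sample limit under assumptions on the distribution, but they do not solve Problem~\ref{prob:main} for a given data set.

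Convex geometry offers an exact approach.
Hemmecke, Lindner and Studen\'y \cite{hemmecke} encode a DAG $\cg$ by a $0/1$-vector $c_\cg$, its \emph{characteristic imset}, of which the BIC is an affine function.
Problem~\ref{prob:main} then includes linear optimization over the polytope
\[
\CIM_{p,k}:=\conv(c_\cg:\cg\in\cd_{p,k}).
\]
Much of the work on such polytopes seeks an H-representation that can be handed to a linear programming solver.
Xi and Yoshida \cite{xi} found one when the order of the variables is fixed.
Hollering, Johnson and Solus \cite{hjs} found one when the skeleton is a fixed tree, and they extended the framework to interventional data.
Coons, Hollering and Chakrabarty Paul \cite{coons} recently took up $\CIM_{p,k}$ itself.
They describe large families of facets of $\CIM_{p,2}$, which give a complete list for $p=4$ but not for $p=5$.

When neither the order nor the skeleton is known, the benchmark for any exact method is dynamic programming over the subsets of $[p]$.
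It takes time $2^p$, up to a polynomial factor \cite{koivistosood,ott,silander}.
Faster algorithms are known when the possible edges are confined in advance to a graph of bounded degree or bounded treewidth \cite{bhkk,ordyniak}.
A bound on the in-degree alone has not led to any such gain.
Harviainen, Rychkova and Koivisto \cite{hrk}, who obtained a speedup on quantum computers, point out that the classical base has remained $2$ for two decades and leave the case of constant in-degree open.
Our first result settles the smallest NP-hard case.

\begin{theorem}\label{thm:two}
There is an absolute constant $\varepsilon>0$ and a deterministic algorithm that solves Problem~\ref{prob:main} for $k=2$ and arbitrary real scores in time $O((2-\varepsilon)^p)$.
In particular, every linear program over $\CIM_{p,2}$ can be solved in this time.
\end{theorem}

Our second result applies to every $k$.
It assumes nothing about the scores, and every pair of nodes may be a candidate edge.
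Sparsity is required only of the graphs with which the output competes.

\begin{theorem}\label{thm:degree}
For all positive integers $k$ and $d$ there is a constant $\varepsilon=2^{-O(k)}d^{-2}$ and a deterministic algorithm that, given arbitrary real scores, finds in time $O((2-\varepsilon)^p)$ a DAG $\ch\in\cd_{p,k}$ such that
\[
s(\ch)\ge s(\cg)\qquad\text{for every $\cg\in\cd_{p,k}$ of out-degree at most $d$.}
\]
Hence it solves Problem~\ref{prob:main} whenever some optimal DAG has out-degree at most $d$.
\end{theorem}

One may ask whether the running time could be subexponential.
Algorithms that solve satisfiability of bounded clause width in time $2^{o(n)}$ have recently been announced by OpenAI and Anthropic (see the account in \cite{abduction}).
Koana, Kumabe and Nederlof \cite{kkn} have obtained subexponential algorithms for Hamiltonicity and for set cover with sets of bounded size.
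Lower bounds that rest on the exponential time hypothesis or its strong form, such as the one in \cite{hrk}, therefore no longer constrain Problem~\ref{prob:main}.
Our third result identifies a different obstacle.
It concerns binary constraint satisfaction problems (CSPs), in which each constraint lists the allowed pairs of values for two variables.

\begin{theorem}\label{thm:lower}
Suppose that linear programs over $\CIM_{p,2}$ with polynomially bounded integer coefficients can be solved in time $2^{o(p)}$, or that the guarantee of Theorem~\ref{thm:degree} can be met in time $2^{o(p)}$ for $k=2$ and $d=3$.
Then every binary CSP with $m$ constraints and domain size at most $m^{1/4}$ can be solved in time $m^{o(m)}$.
\end{theorem}

Exhaustive search solves such a CSP in time $m^{O(m)}$.
Whether the exponent can be made sublinear in the number of constraints is the kind of question studied by Marx \cite{marx}.
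The new satisfiability algorithms do this for domains of constant size, and we know of no algorithm that does it for domains of polynomial size.
If there is none, then the optimal base of the running time over $\CIM_{p,2}$ lies strictly between $1$ and $2$.
None of our proofs uses the results reported in \cite{abduction,kkn}.

Two limitations should be stated plainly.
We do not beat $2^p$ for $k\ge3$ when every optimal DAG has nodes of large out-degree.
Also, our constants are very small: the proof of Theorem~\ref{thm:two} gives $\varepsilon=2^{-77}$.

Our algorithms solve shortest path problems on an exponentially small fraction of the subsets of $[p]$.
They combine three ideas.
If many nodes can change places near the middle of a topological order, then the order can be steered around the balanced sets (Lemma~\ref{lem:ready}).
We borrow this idea from algorithms for scheduling \cite{cygan} and for set cover \cite{nederlof}.
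If many nodes have no further children, then they can be dropped from memory (Lemma~\ref{lem:spent}).
Otherwise we show that the middle of the order is an atypical set (Section~\ref{sec:patterns}).
Discarding subsets by local tests goes back to Bj\"orklund, Husfeldt, Kaski and Koivisto \cite{bhkk}, who read the tests off an input graph of bounded degree.
We have no such graph, and we construct the tests from the scores.
For $k=2$, a counting argument in Section~\ref{sec:two} shows that the three ideas cover all cases.
Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, and Section~\ref{sec:applications} extends the algorithms to interventional data.

\section{Preliminaries}

\subsection{DAGs and scores}
A \emph{sink} of a DAG is a node without children.
A \emph{topological order} is an ordering of the nodes in which parents precede their children.
For fixed $k$, a \emph{parent set} for $v$ is a subset of $[p]\setminus\{v\}$ with at most $k$ elements.
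A nonempty parent set can be forbidden by giving it a sufficiently negative score.

Our algorithms only add, subtract and compare scores, and we count each such operation as one step.
For rational scores, the bit complexity is larger by a polynomial in the input length.
The notation $O^*(\cdot)$ suppresses factors that are polynomial in $p$ for fixed $k$.

\subsection{Characteristic imsets}
Let $\cg$ be a DAG and let $S$ be a set of at least two nodes.
The characteristic imset of $\cg$ has coordinates
\[
c_\cg(S)=\begin{cases}1&\text{if $S\setminus\{v\}\subseteq\pa_\cg(v)$ for some $v\in S$,}\\0&\text{otherwise.}\end{cases}
\]
Two DAGs have the same characteristic imset exactly when they define the same statistical model \cite{hemmecke}.
The node $v$ above is unique, since two such nodes would form a directed cycle.
This gives the following.

\begin{observation}\label{obs:linear}
For every vector $\beta$ we have $\beta\cdot c_\cg=\sum_v s_v(\pa_\cg(v))$, where
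\[
s_v(P)=\sum_{\emptyset\ne Q\subseteq P}\beta(Q\cup\{v\}).
\]
Thus maximizing $\beta\cdot x$ over $\CIM_{p,k}$ is an instance of Problem~\ref{prob:main}.
\end{observation}

Our use of the subscript $k$ follows \cite{coons}.
In \cite{hjs} the second subscript counts interventions instead.

\subsection{Counting subsets}
We bound the sizes of set families with the bounded differences inequality.

\begin{theorem}[McDiarmid \cite{mcdiarmid}]\label{thm:mcdiarmid}
Let $\varphi:2^{[p]}\to\rr$ change by at most $c$ when one element is added to its argument, and let $\bar\varphi$ be its average over all subsets.
For $t>0$, at most $2^p\exp(-2t^2/(pc^2))$ sets $S$ satisfy $\varphi(S)\le\bar\varphi-t$.
The same bound holds for the sets with $\varphi(S)\ge\bar\varphi+t$.
\end{theorem}

\section{Notation}\label{sec:notation}

The notation of this section is used in Sections~\ref{sec:flows}--\ref{sec:two}.
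Fix $k$ and the scores.
For each node $v$, rank its parent sets by decreasing score, breaking ties in a fixed way.
For $X\subseteq[p]$, let $\best_v(X)$ be the highest-ranked parent set for $v$ that is contained in $X$, and put $\tp(v):=\best_v([p])$.
Define
\[
\loss_v(X):=s_v(\tp(v))-s_v(\best_v(X)),\qquad
\loss(\cg):=\sum_{v}\bigl(s_v(\tp(v))-s_v(\pa_\cg(v))\bigr).
\]
The number $\loss_v(X)$ is nonnegative and does not increase when $X$ grows.
Maximizing $s(\cg)$ is the same as minimizing $\loss(\cg)$.

We work with a constant $0<\eta\le1/4$, specified in each application, and we assume that $\eta p\ge2$.
Smaller instances have bounded size and are solved by exhaustive search.

\begin{definition}\label{def:past}
Let $\cg\in\cd_{p,k}$, and fix a topological order of $\cg$.
The \emph{past} $A$ is the set of the first $\lfloor(\frac12-\eta)p\rfloor$ nodes in this order, and the \emph{future} is $B:=[p]\setminus A$.
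\begin{enumerate}
\item A node $v\in B$ is \emph{ready} if $s_v(\best_v(A))\ge s_v(\pa_\cg(v))$.
\item A node $v\in A$ is \emph{spent} if it has no child in $B$.
\end{enumerate}
\end{definition}

A node of $B$ whose parents all lie in $A$ is ready.
Every child of a node of $B$ lies in $B$.
We also have
\begin{equation}\label{eq:sizes}
|B|-|A|<2\eta p+2\le3\eta p.
\end{equation}
The sets $A$ and $B$ occur only in the analysis and are not known to the algorithms.

\section{Flow Polytopes}\label{sec:flows}

The classical dynamic program places the nodes one at a time and remembers the set of nodes placed so far.
We change it in two ways.
The remembered set must stay within a prescribed family, and certain nodes may be forgotten.
The nodes that may be forgotten form one class of the following partition.

\begin{lemma}\label{lem:classes}
In polynomial time one can partition $[p]$ into $k+1$ possibly empty \emph{classes} such that, if $u\in\tp(v)$ and $u,v$ lie in the same class, then $u>v$.
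\end{lemma}

\begin{proof}
For $v=1,\ldots,p$ in turn, put $v$ in a class that contains no node $u\in\tp(v)$ with $u<v$.
At most $k$ classes are excluded.
\end{proof}

We fix such a partition from now on.

\begin{definition}\label{def:network}
Let $\ca\subseteq2^{[p]}$ and let $J$ be a class.
The network $\cn(\ca,J)$ has vertex set $\ca$ and the following arcs, whenever both ends lie in $\ca$:
\begin{enumerate}
\item an arc $S\to S\cup\{v\}$ of cost $\loss_v(S)$ for each $v\notin S$;
\item an arc $S\to S\setminus\{v\}$ of cost $0$ for each $v\in S\cap J$.
\end{enumerate}
A \emph{route} is a directed walk from $\emptyset$ to a set containing $[p]\setminus J$.
We say that $\ca$ \emph{captures} $\cg\in\cd_{p,k}$ if, for some class $J$, there is a route of cost at most $\loss(\cg)$.
\end{definition}

If $\ca$ contains all initial segments of a topological order of $\cg$, then $\ca$ captures $\cg$.
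If $\ca$ captures $\cg$, then so does every larger family.

\begin{example}
Let $\cg$ be the path $1\to2\to3\to4$, and suppose that $1,2\in J$.
Then
\[
\emptyset\to\{1\}\to\{1,2\}\to\{2\}\to\{2,3\}\to\{3\}\to\{3,4\}
\]
is a route of cost at most $\loss(\cg)$.
It visits no set with more than two elements.
\end{example}

A route does not record whether a forgotten node has been placed.
It may place that node again, and it may never place some nodes of $J$.
The next proposition shows that neither does any harm.

\begin{proposition}\label{prop:solve}
Suppose that membership in $\ca$ can be tested in polynomial time.
In time $O^*(|\ca|)$ one can find $\ch\in\cd_{p,k}$ with $s(\ch)\ge s(\cg)$ for every DAG $\cg$ captured by $\ca$.
\end{proposition}

\begin{proof}
Arc costs are nonnegative, and at most $p$ arcs leave each vertex.
For each class $J$, run Dijkstra's algorithm from $\emptyset$, generating vertices as they are reached.
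This finds a cheapest route over all classes in time $O^*(|\ca|)$.
If there is no route, then nothing is captured, and we return the empty graph.

Otherwise let $J$ be the class of a cheapest route, and define $\ch$ as follows.
If the route adds $v$ for the first time along the arc $S\to S\cup\{v\}$, set $\pa_\ch(v)=\best_v(S)$.
If it never adds $v$, then $v\in J$, and we set $\pa_\ch(v)=\tp(v)$.

List the nodes that are added in order of their first addition, followed by the remaining nodes in decreasing numerical order.
A node of the first kind comes after its parents, because every element of $S$ was added earlier.
A node of the second kind comes after its parents by Lemma~\ref{lem:classes}.
Hence $\ch\in\cd_{p,k}$.
Finally, $\loss(\ch)$ is the total cost of the first additions, which is at most the cost of the route.
\end{proof}

\begin{remark}
A cheapest route is an optimal vertex of a linear program, namely a minimum-cost unit flow in $\cn(\ca,J)$.
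Its feasible region is given explicitly by flow conservation and the bounds $0\le x_a\le1$, and it has $O^*(|\ca|)$ variables and constraints.
This passage from dynamic programs to linear programs is standard \cite{martin}.
Unlike an H-representation of $\CIM_{p,k}$, our feasible region will depend on the scores.
\end{remark}

\section{Unbalanced Sets}\label{sec:unbalanced}

Almost every subset of $[p]$ contains about half of any fixed set.
In this section we give two conditions under which a route can avoid these typical subsets.

\begin{definition}
An \emph{end interval} is a set of the form $\{1,\ldots,j\}$ or $\{j+1,\ldots,p\}$ with $0\le j\le p$.
The \emph{surplus} of $S\subseteq[p]$ on $X$ is $\sigma_X(S):=|S\cap X|-|X|/2$.
The family of \emph{unbalanced sets} is
\[
\cu_\eta:=\{S\subseteq[p]:|\sigma_X(S)|\ge\eta p/2\text{ for some end interval $X$}\}.
\]
\end{definition}

There are at most $2p$ nonempty end intervals, so Theorem~\ref{thm:mcdiarmid} gives
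\begin{equation}\label{eq:unbalanced}
|\cu_\eta|\le4p\,2^pe^{-\eta^2p/2}.
\end{equation}
Taking $X=[p]$ shows that $\cu_\eta$ contains every set of size at most $(\frac12-\eta)p$ or at least $(\frac12+\eta)p$.
We also use the following fact.
For any $Y\subseteq[p]$, there are complementary end intervals that each contain at least $(|Y|-1)/2$ elements of $Y$.

\begin{lemma}\label{lem:ready}
If at least $3\eta p$ nodes are ready, then $\cu_\eta$ captures $\cg$.
\end{lemma}

\begin{proof}
Choose complementary end intervals $X,X'$ that each contain at least $(3\eta p-1)/2$ ready nodes.
The sum $\sigma_X(A)+\sigma_{X'}(A)=|A|-p/2$ lies between $-\eta p-1$ and $-\eta p$.
Naming the intervals so that $\sigma_X(A)\le\sigma_{X'}(A)$, we get
\[
\sigma_X(A)\le-\eta p/2\qquad\text{and}\qquad\sigma_{X'}(A)\ge-(\eta p+1)/2.
\]

Modify the topological order by moving the ready nodes of $X'$ to just after $A$, and consider the walk that adds the nodes in the new order.
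Each moved node is preceded by $A$.
Each other node keeps all of its former predecessors.
So the walk has cost at most $\loss(\cg)$.

Until the last moved node has been added, every set on the walk has surplus at most $-\eta p/2$ on $X$.
From that point on, every set has surplus at least
\[
\frac{3\eta p-1}{2}-\frac{\eta p+1}{2}=\eta p-1\ge\frac{\eta p}{2}
\]
on $X'$.
Hence the walk stays in $\cu_\eta$.
\end{proof}

\begin{lemma}\label{lem:spent}
If at least $6(k+1)\eta p$ nodes are spent, then $\cu_\eta$ captures $\cg$.
\end{lemma}

\begin{proof}
Some class $J$ contains at least $6\eta p$ spent nodes.
Choose complementary end intervals $X,X'$ that each contain at least $3\eta p-\frac12$ of them.
Let $A^+$ be the set of the first $\lceil(\frac12+\eta)p\rceil$ nodes in the topological order.
Since $\sigma_X(A^+)+\sigma_{X'}(A^+)\ge\eta p$, we may assume that $\sigma_X(A^+)\ge\eta p/2$.
Let $D$ be the set of spent nodes in $J\cap X'$.

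Consider the walk that adds the nodes of $A$ in order, then deletes the nodes of $D$, and then adds the nodes of $B$ in order.
It ends at $[p]\setminus D$, which contains $[p]\setminus J$.
No node of $B$ has a parent in $D$, so the parents of each node are present when it is added.
Hence the cost is at most $\loss(\cg)$.

We have
\[
|A^+\setminus D|\le(\tfrac12+\eta)p+1-3\eta p+\tfrac12\le(\tfrac12-\eta)p.
\]
So every set on the walk, up to and including $A^+\setminus D$, has size at most $(\frac12-\eta)p$.
Every later set contains $A^+\cap X$ and therefore has surplus at least $\eta p/2$ on $X$.
Hence the walk stays in $\cu_\eta$.
\end{proof}

\section{Patterns}\label{sec:patterns}

Suppose that few nodes are ready.
Then there are few nodes $v\notin A$ with $\tp(v)\subseteq A$, whereas a random set has linearly many such nodes on average.
In this section we turn this discrepancy into a test that almost all sets fail, and we use it to prove Theorem~\ref{thm:degree}.

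\subsection{Systems of patterns}

\begin{definition}
A \emph{pattern} is a pair $(Y,Z)$ of disjoint subsets of $[p]$.
A node \emph{occurs} in it if it lies in $Y\cup Z$.
A set $S$ \emph{matches} the pattern if $Y\subseteq S$ and $Z\cap S=\emptyset$.

An \emph{$(\ell,\lambda)$-system} is a nonempty list $\cR$ of at most $p^2$ patterns, with repetitions allowed, such that $|Y\cup Z|\le\ell$ for each pattern and each node occurs in at most $\lambda|\cR|/p$ of the patterns.
We write $\varphi_\cR(S)$ for the fraction of the list that $S$ matches, and we put
\[
\cf_\cR:=\{S\subseteq[p]:\varphi_\cR(S)\le2^{-\ell-1}\}.
\]
\end{definition}

\begin{lemma}\label{lem:filter}
Let $\cR$ be an $(\ell,\lambda)$-system, let $\eta=2^{-\ell-4}/\lambda$, and let $\ca=\cu_\eta\cup\cf_\cR$.
\begin{enumerate}
\item We have $|\ca|\le(4p+1)\,2^pe^{-\eta^2p/2}$, and the algorithm of Proposition~\ref{prop:solve} runs on $\ca$ in time $O((2-\eta^2/2)^p)$.
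\item If the past $A$ of $\cg$ satisfies $\varphi_\cR(A)\le2^{-\ell-2}$, then $\ca$ captures $\cg$.
\end{enumerate}
\end{lemma}

\begin{proof}
The average of $\varphi_\cR$ is at least $2^{-\ell}$, and adding one node changes $\varphi_\cR$ by at most $\lambda/p$.
By Theorem~\ref{thm:mcdiarmid},
\[
|\cf_\cR|\le2^p\exp(-2^{-2\ell-1}p/\lambda^2)\le2^pe^{-\eta^2p/2}.
\]
Together with \eqref{eq:unbalanced}, this bounds $|\ca|$.
Membership in $\ca$ can be tested in polynomial time.
The strict inequality $2e^{-\eta^2/2}<2-\eta^2/2$ absorbs the polynomial factors in the running time, which proves (1).

For (2), let $S$ be an initial segment of the topological order with $S\notin\cu_\eta$.
Then $|A|<|S|<(\frac12+\eta)p$, so $S$ arises from $A$ by adding at most $2\eta p+1\le3\eta p$ nodes.
Therefore
\[
\varphi_\cR(S)\le2^{-\ell-2}+3\eta\lambda\le2^{-\ell-1},
\]
and $S\in\cf_\cR$.
So $\ca$ contains every initial segment.
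\end{proof}

\subsection{Constructing a system}
The obvious patterns $(\tp(v),\{v\})$ need not form a useful system.

\begin{example}
Suppose that $\tp(v)=\{1\}$ for all $v\ne1$.
Then node $1$ occurs in all of the obvious patterns, and every set that omits it matches at most one of them.
Discarding the parent sets that contain $1$ does not help, since the next choice of all the other nodes may be $\{2\}$, then $\{3\}$, and so on.
\end{example}

The remedy is to keep the patterns from many rounds, and to set a node aside once it has been used too often.
This is a simple form of iterative reweighting, in the spirit of \cite{clarkson}.
For use in Section~\ref{sec:two}, we let each pattern involve a small cluster of nodes.

\begin{lemma}\label{lem:spread}
Let $0<\gamma\le1$.
For each $v\in[p]$ let $C(v)$ be a set of at most $c$ nodes that contains $v$, and suppose that each node lies in at most $\Delta$ of these sets.
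In polynomial time one can construct a set $H$ with $|H|\le\gamma p$ and an $(\ell,\lambda)$-system $\cR$ with
\[
\ell=c(k+1),\qquad\lambda=ck/\gamma+1+\Delta,
\]
that have the following property.
Let $\cg\in\cd_{p,k}$ have past $A$ and future $B$.
Call $v$ \emph{marked} if $C(v)\subseteq B$ and every $u\in C(v)$ with no parent in $H\cup C(v)$ is ready.
Then at least $\varphi_\cR(A)\,p$ nodes are marked.
\end{lemma}

\begin{proof}
We construct sets $Y_{v,i}$ for $v\in[p]$ in rounds $i=1,\ldots,p$.
In round $i$, let $H_i$ be the set of nodes that lie in more than $ckp/\gamma$ of the sets from earlier rounds, counted with multiplicity, and put
\[
Y_{v,i}:=\bigcup_{u\in C(v)}\best_u\bigl([p]\setminus(H_i\cup C(v))\bigr).
\]
Then $H_1\subseteq\cdots\subseteq H_p=:H$.
The $p^2$ sets $Y_{v,i}$ have at most $ck$ elements each, so $|H|\le\gamma p$.

Let $\cR$ be the list of the $p^2$ patterns $(Y_{v,i},C(v))$.
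A node of $H_i$ lies in no set of round $i$ or of a later round, and each round has $p$ sets.
So each node lies in at most $ckp/\gamma+p$ of the sets $Y_{v,i}$.
It lies in the second component of at most $\Delta p$ patterns.
Hence $\cR$ is an $(\ell,\lambda)$-system.

Suppose that $A$ matches $(Y_{v,i},C(v))$.
Then $C(v)\subseteq B$.
Let $u\in C(v)$ have no parent in $H\cup C(v)$.
The parent set $\best_u([p]\setminus(H_i\cup C(v)))$ then scores at least as well as $\pa_\cg(u)$, and it is contained in $Y_{v,i}\subseteq A$.
So $u$ is ready, and $v$ is marked.
Each $v$ accounts for $p$ patterns, which gives the claim.
\end{proof}

\subsection{DAGs of bounded out-degree}
We now prove a more general form of Theorem~\ref{thm:degree}.

\begin{theorem}\label{thm:diffuse}
Fix $k$ and $0<\gamma\le1$, and let $\eta=2^{-k-5}\gamma/(k+2)$.
In time $O((2-\eta^2/2)^p)$ one can find $\ch\in\cd_{p,k}$ with $s(\ch)\ge s(\cg)$ for every $\cg\in\cd_{p,k}$ in which each set of at most $\gamma p$ nodes has at most $2^{-k-4}p$ children in total.
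\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:spread} with $C(v)=\{v\}$.
This gives a set $H$ and an $(\ell,\lambda)$-system $\cR$, where we may take $\ell=k+1$ and $\lambda=(k+2)/\gamma$.
Then $\eta=2^{-\ell-4}/\lambda$.
By Proposition~\ref{prop:solve} and Lemma~\ref{lem:filter}(1), it suffices to show that $\cu_\eta\cup\cf_\cR$ captures each $\cg$ as in the statement.

If at least $3\eta p$ nodes are ready, this follows from Lemma~\ref{lem:ready}.
Otherwise, note that every marked node is ready or has a parent in $H$.
Hence
\[
\varphi_\cR(A)\le3\eta+2^{-k-4}\le2^{-k-3}=2^{-\ell-2},
\]
and Lemma~\ref{lem:filter}(2) applies.
\end{proof}

Theorem~\ref{thm:degree} follows by taking $\gamma=2^{-k-4}/d$.

\section{Graphs with Two Parents}\label{sec:two}

In this section $k=2$, and we remove the assumption on out-degrees.
The difficulty is that the small set $H$ of Lemma~\ref{lem:spread} may now have many children.
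We show that if few nodes are ready and few are spent, then almost all of those children in the future are sinks.
We then choose the clusters $C(v)$ so that almost no sink is marked.

\subsection{Counting edges}
Let $\cg\in\cd_{p,2}$ have past $A$ and future $B$.
Let $R$ be the set of ready nodes, let $D$ be the set of spent nodes, and put
\[
e:=|B|-|A|+|R|+|D|.
\]
Let $B'$ be the set of nodes of $B$ that are not sinks.
Let $L$ be the set of nodes of $B'$ all of whose children are sinks.

\begin{lemma}\label{lem:count}
For every $X\subseteq[p]$ the following hold.
\begin{enumerate}
\item At most $|X|+e$ nodes of $B$ have no parent in $A\setminus X$.
\item At most $|X|+2e$ nodes of $B$ have a parent in $A\cap X$.
\item At most $|X|+|L|+e$ nodes of $B'$ have a parent in $B\cap X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each node of $A\setminus(X\cup D)$ has a child in $B$, so at least $|A|-|X|-|D|$ edges lead from $A\setminus X$ to $B$.
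A node of $B$ receives at most two of these edges, and it is ready if it receives two.
Hence at least $|A|-|X|-|D|-|R|$ nodes of $B$ receive one or more of them.

(2) A node of $B$ that is not ready has a parent in $B$.
If it also has a parent in $A\cap X$, then it has none in $A\setminus X$.
By (1), the count is at most $|R|+|X|+e$.

(3) By (1) with $X=\emptyset$, at most $e$ nodes of $B$ have two parents in $B$.
So at most $|B'|+e$ edges have both ends in $B'$.
Each node of $B'\setminus(L\cup X)$ is the tail of such an edge.
This leaves at most $|X|+|L|+e$ of these edges with their tail in $X$.
A parent in $B$ is not a sink, so these are all the edges from $B\cap X$ to $B'$.
\end{proof}

\subsection{The system of patterns}
Fix the constants
\[
\gamma=2^{-13},\qquad\ell=6,\qquad\lambda=2^{28},\qquad\eta=2^{-\ell-4}/\lambda=2^{-38}.
\]
Call a node \emph{popular} if it lies in $\tp(v)$ for more than $2/\gamma$ nodes $v$.
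The set $Q$ of popular nodes satisfies $|Q|\le\gamma p$.
Let $W$ be the set of nodes $v$ for which $\tp(v)$ consists of two nodes outside $Q$.

\begin{definition}\label{def:system}
The list $\cR$ is defined as follows.
\begin{enumerate}
\item If $|W|\ge\gamma p$, then $\cR$ consists of the patterns $(\tp(v),\{v\})$ for $v\in W$.
\item If $|W|<\gamma p$, then $\cR$ and $H$ are given by Lemma~\ref{lem:spread}, applied to the clusters
\[
C(v)=\begin{cases}\{v\}\cup(\tp(v)\setminus Q)&\text{if }v\notin W,\\\{v\}&\text{if }v\in W.\end{cases}
\]
\end{enumerate}
\end{definition}

In both cases $\cR$ is an $(\ell,\lambda)$-system.
In case (1), each node occurs in at most $2^{14}+1$ patterns, while $\lambda|\cR|/p\ge\lambda\gamma=2^{15}$.
In case (2), Lemma~\ref{lem:spread} applies with $c=2$ and $\Delta=2^{14}+1$, so that $c(k+1)=6$ and $ck/\gamma+1+\Delta\le\lambda$.

\begin{proposition}\label{prop:two}
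Let $\cg\in\cd_{p,2}$ satisfy $\pa_\cg(v)=\tp(v)$ for every sink $v$.
Then $\cu_\eta\cup\cf_\cR$ captures $\cg$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:ready} and~\ref{lem:spent}, we may assume that $|R|<3\eta p$ and $|D|<18\eta p$.
With \eqref{eq:sizes}, this gives $e\le24\eta p\le\gamma p$.
By Lemma~\ref{lem:filter}(2), it suffices to prove that $\varphi_\cR(A)\le2^{-8}$.

\smallskip
\noindent\textbf{Case 1:} $|W|\ge\gamma p$.
If $A$ matches $(\tp(v),\{v\})$, then $v$ is ready.
Hence $\varphi_\cR(A)\le3\eta/\gamma\le2^{-8}$.

\smallskip
\noindent\textbf{Case 2:} $|W|<\gamma p$.
Write $g=\gamma p$, so that each of $e$, $|R|$, $|Q|$, $|W|$ and $|H|$ is at most $g$.

We first bound $|L|$.
Let $u\in L\setminus Q$, and let $w$ be a child of $u$.
Then $w$ is a sink in $B$, so $u\in\pa_\cg(w)=\tp(w)$.
If $w\notin W$, then $u$ is the only parent of $w$ outside $Q$.
In that case $w$ determines $u$, and $w$ has no parent in $A\setminus Q$.
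Each $w\in W$ accounts for at most two nodes $u$.
By Lemma~\ref{lem:count}(1),
\[
|L|\le|Q|+(|Q|+e)+2|W|\le5g.
\]
Next, let $K$ be the set of nodes of $B'$ that are ready or have a parent in $H$.
By parts (2) and (3) of Lemma~\ref{lem:count},
\[
|K|\le|R|+(|H|+2e)+(|H|+|L|+e)\le11g.
\]

Now let $v$ be a marked node, so that $C(v)\subseteq B$.
We claim that $v$ is of one of the following types.
\begin{enumerate}
\item[(a)] $v\in W$.
\item[(b)] $v\in B$ has no parent in $A\setminus Q$.
\item[(c)] $v\in K$.
\item[(d)] $v\in B'$ has a parent in $K$.
\end{enumerate}
Suppose that $v\notin W$.
If $v$ is a sink, then $\pa_\cg(v)=\tp(v)\subseteq Q\cup C(v)$, and (b) holds.
So suppose that $v\in B'$ and $v\notin K$.
Then $v$ is not ready and has no parent in $H$.
Since $v$ is marked, it must have a parent $u\in C(v)$.
Thus $C(v)=\{u,v\}$ and $u\in B'$.
By acyclicity, $u$ has no parent in $C(v)$.
Using again that $v$ is marked, we see that $u$ is ready or has a parent in $H$.
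So $u\in K$, and (d) holds.

There are at most $g$ nodes of type (a) and at most $11g$ of type (c).
By Lemma~\ref{lem:count}(1), there are at most $2g$ of type (b).
Since $K\subseteq B$, Lemma~\ref{lem:count}(3) shows that there are at most $|K|+|L|+e\le17g$ of type (d).
Hence at most $31g$ nodes are marked.
Lemma~\ref{lem:spread} now gives $\varphi_\cR(A)\le31\gamma<2^{-8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Among the optimal DAGs in $\cd_{p,2}$, choose $\cg$ so that the sum of the positions of its parent sets in the rankings of Section~\ref{sec:notation} is smallest.
Replacing the parent set of a sink $v$ by $\tp(v)$ creates no cycle and does not lower the score.
So $\pa_\cg(v)=\tp(v)$ for every sink $v$.

By Proposition~\ref{prop:two}, the family $\cu_\eta\cup\cf_\cR$ captures $\cg$.
Proposition~\ref{prop:solve} therefore returns an optimal DAG.
By Lemma~\ref{lem:filter}(1), it does so in time $O((2-\varepsilon)^p)$ with $\varepsilon=\eta^2/2=2^{-77}$.
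The statement on $\CIM_{p,2}$ follows from Observation~\ref{obs:linear}.
\end{proof}

\section{A Barrier to Subexponential Time}\label{sec:lower}

We deduce Theorem~\ref{thm:lower} from the following reduction.
The notation of this section is independent of Sections~\ref{sec:notation}--\ref{sec:two}.

\begin{theorem}\label{thm:reduction}
Consider a binary CSP with $m$ constraints and domain size $2\le D\le m^{1/4}$, in which each variable occurs in at least one and at most three constraints.
In polynomial time one can compute $p=O(m\log m)$, an integer vector $\beta$ with polynomially bounded entries, and an integer $T$ such that the following hold.
\begin{enumerate}
\item If the CSP is satisfiable, then $\beta\cdot c_\cg\ge T$ for some $\cg\in\cd_{p,2}$ of out-degree at most $3$.
\item If $\beta\cdot c_\cg\ge T$ for some $\cg\in\cd_{p,2}$, then the CSP is satisfiable.
\end{enumerate}
\end{theorem}

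We cannot afford a node for every allowed pair of every constraint.
Instead, the constraints share a pool of $O(m)$ slots, and the position of a slot in the topological order tells it which constraint to check.
A sorting network forces different slots to check different constraints.

\subsection{Slots}
Encode the value of each variable with $\lceil\log_2D\rceil$ bits, and let $n=O(m\log m)$ be the total number of bits.
An allowed pair of a constraint is then a \emph{term}, that is, a list of $q=2\lceil\log_2D\rceil$ literals.
Each constraint has at most $\sqrt m$ terms.

Choose a prime $\pi$ with $\sqrt m\le\pi\le2\lceil\sqrt m\rceil$.
The \emph{slots} are the $r=3\pi^2$ elements of $\ff_\pi^2\times\{1,2,3\}$.
Assign to the constraints $t\in[m]$ distinct polynomials $f_t(\xi)=a_t\xi+b_t\xi^2$ over $\ff_\pi$.
Label the terms of each constraint with distinct elements of $\ff_\pi$.
The term of constraint $t$ with label $c$ \emph{fits} the slots $(\xi,f_t(\xi)+c,j)$, where $\xi\in\ff_\pi$ and $j\in\{1,2,3\}$.
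At most one term of a given constraint fits a given slot.

\begin{lemma}\label{lem:hall}
Given one term from each constraint, there are distinct slots that these terms fit.
\end{lemma}

\begin{proof}
Consider $u$ of the given terms, where $1\le u\le m\le\pi^2$.
The graphs of the corresponding polynomials $f_t+c$ have $\pi$ points each, and any two share at most two points.
By the Cauchy--Schwarz inequality, their union has at least
\[
\frac{(u\pi)^2}{u\pi+2u^2}=\frac{u\pi^2}{\pi+2u}\ge\frac u3
\]
points.
Each point gives three slots, so Hall's theorem applies.
\end{proof}

\subsection{The objective function}
We list the nodes together with their \emph{offers}.
An offer is a parent set of size two, and it carries a weight, which is $0$ unless stated otherwise.
Each node listed below has a private extra node, called its \emph{pad}.

\begin{enumerate}
\item \emph{Clock nodes.}
These form the sequence
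\[
h_{1,1},\ldots,h_{1,q},\;h_{2,1},\ldots,h_{2,q},\;\ldots,\;h_{r,1},\ldots,h_{r,q},\;g_1,\ldots,g_n.
\]
The node following $h_{t,q}$ has the single offer $\{h_{t,q},o_t\}$, where $o_t$ is defined in (4).
Every other clock node except $h_{1,1}$ has a single offer, consisting of its predecessor and its own pad.
\item \emph{Literals.}
Bit $j$ has two nodes, one for each of its literals.
Each has the single offer consisting of $g_j$ and its own pad, with weight $1$.
\item \emph{Readers.}
There is a node $u_{w,i}$ for each slot $w$ and each $i\in[q]$.
If $t\le m$ and a term of constraint $t$ fits $w$, then $u_{w,i}$ has the offer consisting of $h_{t,i}$ and the $i$-th literal of that term.
For $m<t\le r$, it has the offer consisting of $h_{t,i}$ and its own pad.
In both cases the weight is $(2n+1)t$.
\item \emph{Gates.}
These form a monotone Boolean circuit whose inputs are the readers.
For each slot $w$, a binary tree of AND gates computes the conjunction of $u_{w,1},\ldots,u_{w,q}$.
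The $r$ results enter a sorting network, in which a comparator is an AND gate together with an OR gate.
The output $o_t$ is true exactly when at least $t$ of the $r$ conjunctions are true.
An AND gate has the single offer consisting of its two inputs.
An OR gate has two offers, each consisting of one input and its own pad.
\end{enumerate}

Sorting networks with $O(r\log r)$ comparators can be constructed in polynomial time \cite{aks}.
So the number of nodes is $p=O(m\log m)$.
The use of (2) to reward nodes that come late is adapted from the reduction in \cite{hrk}.

Call the readers, the gates and the clock nodes other than $h_{1,1}$ \emph{mandatory}, and let $N$ be their number.
Call a pair $\{a,v\}$ \emph{legal} if $a$ belongs to an offer of $v$.

No offer is itself a legal pair.
Indeed, a pad forms a legal pair only with its own node.
No literal forms one with a node $h_{t,i}$, and $o_t$ does not form one with $h_{t,q}$.
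Finally, neither input of a gate is an input of the other.
In particular, the triples $\{a,b,v\}$, where $\{a,b\}$ is an offer of $v$, are all distinct.

Let $M=(2n+1)qr^2+2n+1$, which exceeds the total weight of any choice of at most one offer per node.
For each offer $\{a,b\}$ of $v$, let $\beta(\{a,b,v\})$ be its weight, increased by $M$ if $v$ is mandatory.
On each pair that is not legal, let $\beta$ be minus the sum of all these coefficients.
Set all other coordinates of $\beta$ to $0$, and put
\[
T:=MN+(2n+1)q\,\frac{r(r+1)}2+n.
\]

Let $\cg\in\cd_{p,2}$.
If $\cg$ has an edge that is not legal, then $\beta\cdot c_\cg\le0<T$.
Otherwise the two nodes of an offer are never adjacent.
Hence, for an offer $\{a,b\}$ of $v$, we have $c_\cg(\{a,b,v\})=1$ exactly when $\pa_\cg(v)=\{a,b\}$.
In this case we say that $v$ \emph{takes} the offer.

\subsection{Correctness}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
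(1) Take a satisfying assignment.
It selects one term from each constraint.
By Lemma~\ref{lem:hall}, there is an enumeration $w_1,\ldots,w_r$ of the slots such that the selected term of constraint $t$ fits $w_t$ for all $t\le m$.

We order the nodes as follows.
Begin with the pads and the true literals.
For $t=1,\ldots,r$, place $h_{t,1},\ldots,h_{t,q}$ and then the readers of $w_t$.
Follow these, in circuit order, by all unplaced gates that are true when exactly the readers placed so far are true.
After step $t$ the gate $o_t$ has been placed, and after step $r$ all gates have been placed.
End with $g_1,\ldots,g_n$ and the false literals.

Each mandatory node and each false literal now has an offer among its predecessors.
Let it take such an offer, where $u_{w_t,i}$ takes the one containing $h_{t,i}$, and give the other nodes no parents.
The resulting DAG $\cg$ satisfies $\beta\cdot c_\cg=T$.
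A literal has at most three children, one for each constraint on its variable, and every other node has at most two.

(2) Suppose that $\beta\cdot c_\cg\ge T$.
Then all edges are legal, and by the choice of $M$ every mandatory node takes an offer.
Fix a topological order.
The clock nodes appear in it in their given sequence.
Let $\tau(w,i)$ be the index $t$ of the offer taken by $u_{w,i}$, and put $\tau(w)=\max_i\tau(w,i)$.

For $t\in[r]$, let $Z_t$ be the set of nodes that precede the clock node following $h_{t,q}$.
Then $o_t\in Z_t$.
Evaluate the circuit with exactly the readers in $Z_t$ set to true.
By induction along the circuit, every gate in $Z_t$ is true.
So at least $t$ slots have all their readers in $Z_t$.
The parents of these readers also lie in $Z_t$, so these slots satisfy $\tau(w)\le t$.
As this holds for every $t$, the $t$-th smallest value of $\tau(w)$ is at most $t$.
Therefore
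\begin{equation}\label{eq:tau}
\sum_{w,i}\tau(w,i)\le q\sum_w\tau(w)\le q\,\frac{r(r+1)}2.
\end{equation}

The literals contribute weight at most $2n$.
Since $\beta\cdot c_\cg\ge T$, equality must hold throughout \eqref{eq:tau}, and the literals must contribute at least $n$.
Equality means that $w\mapsto\tau(w)$ is a bijection onto $[r]$ and that $\tau(w,i)=\tau(w)$ for all $i$.
All readers lie in $Z_r$.
Hence each constraint has a term whose literals all lie in $Z_r$.

Each variable occurs in a constraint, so each bit has a literal in $Z_r$.
A literal in $Z_r$ precedes $g_1$ and cannot take its offer.
The literals contribute at least $n$, so each bit has exactly one literal in $Z_r$.
These literals form a satisfying assignment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Domains of size one are trivial.
Discard unused variables, and replace each remaining variable by one copy per occurrence, with the copies joined in a path by equality constraints.
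The new CSP has between $m$ and $3m$ constraints, and each variable occurs in at most three of them.
Apply Theorem~\ref{thm:reduction}, and run either of the assumed algorithms on $\beta$.
The CSP is satisfiable exactly when the output has value at least $T$.
The running time is $2^{o(m\log m)}=m^{o(m)}$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Interventional data}
Suppose that the data come from the observational distribution and from $K$ experiments, with intervention targets $\ci=(\emptyset,I_1,\ldots,I_K)$.
The \emph{$\ci$-DAG} $\cg^\ci$ is obtained from $\cg$ by adding a node $z_j$ for each experiment, together with the edges $z_j\to v$ for $v\in I_j$ \cite{yang}.
Hollering, Johnson and Solus \cite{hjs} take convex hulls of the vectors $c_{\cg^\ci}$, for fixed or for varying targets.
They show that the BIC of Gaussian interventional models yields a linear program over these polytopes \cite[Section~8]{hjs}.
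Their H-representation requires a fixed tree skeleton and single targets at its leaves.
Our algorithms need neither restriction.

\begin{corollary}\label{cor:interventions}
Let $\beta$ be a real vector indexed by sets of nodes in $[p]\cup\{z_1,\ldots,z_K\}$, and let $\varepsilon$ be as in Theorem~\ref{thm:two}.
Each of the following problems can be solved in time $O((2-\varepsilon)^p)+O^*(3^K)$.
\begin{enumerate}
\item Given targets $\ci$, maximize $\beta\cdot c_{\cg^\ci}$ over all $\cg\in\cd_{p,2}$.
\item Maximize $\beta\cdot c_{\cg^\ci}$ over all $\cg\in\cd_{p,2}$ and all sequences $\ci$ of $K$ targets.
\end{enumerate}
Theorem~\ref{thm:degree} extends in the same way, with the degree bounds applying only to the edges within $[p]$.
\end{corollary}

\begin{proof}
For a parent set $P$ and a set $Z\subseteq\{z_1,\ldots,z_K\}$, put
\[
s_v(P;Z):=\sum_{\emptyset\ne Q\subseteq P\cup Z}\beta(Q\cup\{v\}).
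\]
All of these numbers can be computed in time $O^*(3^K)$.
The nodes $z_j$ have no parents, so Observation~\ref{obs:linear} gives
\[
\beta\cdot c_{\cg^\ci}=\sum_{v\in[p]}s_v(\pa_\cg(v);Z_v),\qquad\text{where }Z_v=\{z_j:v\in I_j\}.
\]
For (1), use the scores $s_v(P)=s_v(P;Z_v)$.
For (2), note that the sets $Z_v$ can be chosen independently and have no effect on acyclicity.
So we use $s_v(P)=\max_Zs_v(P;Z)$, and we read off the targets from the maximizing sets $Z$.
In both cases, apply Theorem~\ref{thm:two} or Theorem~\ref{thm:degree} to these scores.
\end{proof}

The term $3^K$ only accounts for turning $\beta$ into local scores.
When the targets are known, the local BIC scores can be computed directly from the data in polynomial time.

\subsection{TwoParentLearn}
Algorithm~\ref{alg:main} collects the steps for $k=2$.
Its output is the characteristic imset of a score-optimal model, for any sample size and with no assumption on the data-generating distribution.
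All steps before the loop take polynomial time.

\begin{algorithm}[ht]
\caption{TwoParentLearn}\label{alg:main}
\begin{algorithmic}[1]
\Require Scores $s_v(P)$ for $|P|\le2$, from observational or interventional data, with $\eta p\ge2$.
\Ensure The characteristic imset of an optimal DAG in $\cd_{p,2}$.
\State Rank the parent sets of each node, and compute the three classes of Lemma~\ref{lem:classes}.
\State Construct the system $\cR$ of Definition~\ref{def:system}.
\State Let $\ca$ be the family $\cu_\eta\cup\cf_\cR$, represented by its membership test.
\For{each class $J$}
\State Find a cheapest route in $\cn(\ca,J)$, if one exists.
\EndFor
\State Convert the cheapest of these routes into a DAG $\ch$ as in Proposition~\ref{prop:solve}.
\State \Return $c_\ch$
\end{algorithmic}
\end{algorithm}

\section{Discussion and Future Work}

We have shown that exact causal discovery with two parents per node does not need $2^p$ steps, and that the same holds for any bounded number of parents when an optimal graph has bounded out-degree.
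The proofs do not describe the facets of $\CIM_{p,k}$.
They use the objective to build smaller linear programs that still contain an optimal solution.
Theorem~\ref{thm:lower} shows that removing the exponential growth altogether would take a new algorithm for constraint satisfaction over large domains.

The main problem left open is to prove Theorem~\ref{thm:two} for every fixed $k$.
Our lemmas narrow down the DAGs that remain to be captured.
In every topological order, such a DAG has few ready nodes and few spent nodes, and some small set of its nodes has linearly many children.
For $k=2$, the first two conditions use up almost all of the edges entering the future, which is the content of Lemma~\ref{lem:count}.
A third parent removes this rigidity.

It would also be valuable to obtain a saving large enough to matter in computations, and to reduce the exponential memory use.
On the geometric side, our feasible regions depend on the scores.
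We do not know whether $\CIM_{p,2}$ is the projection of a single polytope with $O((2-\varepsilon)^p)$ facets.

\end{document}
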